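\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{natbib}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{X}}
\newcommand{\by}{\mathbf{Y}}
\newcommand{\br}{\mathbf{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sP}{\mathsf{P}}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}

\begin{document}
\title{Anchor Regression and Robustness against\\ Shifts of Unknown Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Anchor regression minimizes the worst case prediction risk over shift perturbations of a given strength $\gamma$. We show that the unlabeled test covariates can replace knowledge of $\gamma$. Given their second moments, an explicit tuning-free predictor comes within the factor $c^*=1.1588\ldots$ of the optimal anchor regression risk, for all $\gamma$ at once and in every linear anchor model. Here $c^*$ is the largest root of $c^3+5c^2-8c+1$. No smaller constant is possible, even for nonlinear predictors. The factor improves to one if some linear predictor has invariant residuals. For that case we also determine the optimal factor with only $m$ test points and Gaussian noise. Over models in which the invariant predictor has $\kappa\ge2$ times the optimal unperturbed risk, it exceeds one by an amount of exact order $\min(1,\kappa/m)+(\log\kappa)/m$.
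\end{abstract}

\section{Introduction}

A prediction rule is rarely used under exactly the conditions which produced its training data. Anchor regression \citep{roth21} protects against this by amplifying the heterogeneity that has already been observed. It rests on a duality, which is the central robustness result in \citet[Th.~2]{buhl20}: least squares with a causal regularization of weight $\gamma$ is the worst case risk over shift perturbations of strength $\gamma$.

This guarantee is tied to one value of $\gamma$. If the actual perturbation is stronger, the risk can be arbitrarily large. If it is weaker, much predictive power may have been given away. \citet{buhl20} suggests fixing $\gamma$ beforehand, or choosing it from the training data. However, one has to see the test covariates in order to predict, and they carry information about the perturbation. We ask how far this information can replace $\gamma$.

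\subsection{Earlier work on robustness and adaptation}

The duality has been extended to proxy anchors and targeted shifts \citep{oberst21}, noise interventions \citep{shen23}, unseen shift directions \citep{kostin24}, nonlinear representations \citep{sola25} and rare training shifts \citep{lond26}. These worst case guarantees refer to a perturbation class of specified size. Labeled test data are used to select among candidate predictors by \citet{shen23} and \citet{kostin26}. Unlabeled test data in structural equation models are studied by \citet{chen21}. We are not aware of an earlier result which matches the anchor regression risk for all $\gamma$ simultaneously.

We measure performance by the ratio to an oracle who knows $\gamma$, as do \citet{tsyb98} and \citet{aks25}. The latter paper, which builds on \citet{bickel84}, treats estimation under an unknown bound on a bias and is closest to ours in spirit. Logarithmic costs of adaptation are classical \citep{lepski90,brown96,cai05}, and for a single test point the logarithm in our Theorem~\ref{th.price} is an instance of this phenomenon. Other borrowed techniques are credited where they are used.

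\subsection{Our contribution}

Theorem~\ref{th.dual} extends the duality by a constraint on the part of the perturbation which is visible in the covariates. Our main result, Theorem~\ref{th.const}, then removes knowledge of $\gamma$ at the sharp universal cost $c^*=1.1588\ldots$. It needs only second moments and allows the anchors to act directly on the response and on hidden variables. Proposition~\ref{prop.exact} gives the exact cost for each Gaussian model. Section~\ref{sec.finite} contains uniform guarantees for finitely many test points, with matching lower bounds. As in the original duality, the training distribution is treated as known throughout.

\section{Shift perturbations and worst case risk}

\subsection{The anchor regression model}

The covariates $X\in\R^p$, the response $Y$ and the hidden variables $H$ satisfy
\[
(X^T,Y,H^T)^T=B\,(X^T,Y,H^T)^T+\eps+MA ,
\]
where $I-B$ is invertible. The anchor $A\in\R^r$ and the noise $\eps$ are independent and centered, with finite second moments. Without loss of generality $\EE[AA^T]=I$. A shift perturbation replaces $MA$ by $v=M\delta$, and the perturbations of strength $\gamma\ge0$ are
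\[
C_\gamma=\{v=M\delta;\ \EE[\delta\eps^T]=0,\ \EE[\delta\delta^T]\preceq\gamma I\}.
\]
Solving the equations gives
\[
X^v=U_X+\Pi\delta,\qquad Y^v=U_Y+\pi^T\delta ,
\]
where $U=(U_X^T,U_Y)^T$ is linear in $\eps$. We assume that $\mathrm{Cov}(U)$ is positive definite, which holds whenever $\mathrm{Cov}(\eps)$ is. Put $s(b)^2=\EE[(U_Y-b^TU_X)^2]$ and $a(b)=\pi-\Pi^Tb$. Then
\begin{equation}\label{risk}
\EE[(Y^v-b^TX^v)^2]=s(b)^2+a(b)^T\Gamma a(b),\qquad\Gamma=\EE[\delta\delta^T].
\end{equation}

Only the component of $\delta$ in $\cO=\mathrm{range}(\Pi^T)$ moves the covariates. Let $a_0$ be the projection of $\pi$ onto $\cO^\perp$, and set
\[
h=|a_0|,\qquad g(b)=|a(b)-a_0|,
\]
where $|\cdot|$ is the Euclidean norm. Note that $a(b)-a_0\in\cO$. With $P_A=\EE[\,\cdot\,|A]$ under the training distribution,
\[
s(b)^2=\EE[((I-P_A)(Y-b^TX))^2],\qquad g(b)^2+h^2=\EE[(P_A(Y-b^TX))^2].
\]
Since $\min_b g(b)=0$, the training distribution determines $s$, $g$ and $h$. We have $h=0$ exactly when some linear predictor has residuals which are invariant under all shifts. This covers the instrumental variables model, but not invalid instruments in general.

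The duality of \citet[Th.~1]{roth21} and \citet[Th.~2]{buhl20} reads
\begin{equation}\label{old}
\sup_{v\in C_\gamma}\EE[(Y^v-b^TX^v)^2]=L_\gamma(b):=s(b)^2+\gamma\,(g(b)^2+h^2).
\end{equation}
Anchor regression is the minimizer $\beta(\gamma)$ of $L_\gamma$, and we write $V(\gamma)=L_\gamma(\beta(\gamma))$. For Gaussian noise, $V(\gamma)$ is minimax among all measurable predictors, because $\beta(\gamma)^TX^v$ is the conditional mean of $Y^v$ under an independent shift $\delta\sim\mathcal N(0,\gamma I)$.

After a linear transformation of $X$ we may, and always will, assume that
\[
\mathrm{Cov}(U_X)=I,\qquad \Pi\Pi^T=\mathrm{diag}(e_1,\dots,e_p).
\]
These two matrices are the covariances of $(I-P_A)X$ and $P_AX$. Let $\beta(\infty)$ be the zero of $g$ closest to $\beta(0)$, and put $w=\beta(\infty)-\beta(0)$ and $\sigma^2=V(0)>0$. Then $w_l=0$ whenever $e_l=0$, and
\begin{equation}\label{diag}
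s(b)^2=\sigma^2+|b-\beta(0)|^2,\qquad g(b)^2=\sum_l e_l\,(b_l-\beta(\infty)_l)^2 .
\end{equation}
Consequently
\begin{equation}\label{path}
\beta(\gamma)_l=\beta(\infty)_l-\frac{w_l}{1+\gamma e_l},\qquad
V(\gamma)=\sigma^2+\sum_l w_l^2\frac{\gamma e_l}{1+\gamma e_l}+\gamma h^2 .
\end{equation}
Finally, let $\kappa=1+|w|^2/\sigma^2$. If $h=0$, then $V(\gamma)$ increases to $V(\infty)=\kappa\sigma^2$.

\subsection{A prediction problem with unknown strength}

\begin{center}
\fbox{\parbox{0.9\textwidth}{Use the training distribution and unlabeled test covariates to build one predictor whose worst case risk over $C_\gamma$ is close to $V(\gamma)$ for every $\gamma\ge0$.}}
\end{center}

No fixed coefficient vector solves this problem. If $h=0$, a finite value of $\sup_\gamma L_\gamma(b)/V(\gamma)$ forces $g(b)=0$. The ratio at $\gamma=0$ is then at least $\kappa$, which can be arbitrarily large.

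\section{The population case}\label{sec.pop}

\subsection{A refined duality}

The second moments of the test covariates determine the \emph{visible strength}
\[
\gamma_X(v)=\min\{x\ge0;\ \EE[X^v(X^v)^T]\preceq I+x\,\Pi\Pi^T\}.
\]
Since $\EE[X^v(X^v)^T]=I+\Pi\Gamma\Pi^T$, it is the smallest $x\geq 0$ such that $u^T\Gamma u\le x|u|^2$ for all $u\in\cO$. Hence $\gamma_X(v)\le\gamma$ for $v\in C_\gamma$.

\begin{theo}\label{th.dual}
For all $b\in\R^p$ and $0\le x\le\gamma$,
\[
\sup_{v\in C_\gamma,\ \gamma_X(v)\le x}\EE[(Y^v-b^TX^v)^2]
=L_{x,\gamma}(b):=s(b)^2+\max_{0\le y\le x}\Big(\sqrt y\,g(b)+\sqrt{\gamma-y}\,h\Big)^2 .
\]
\end{theo}

The case $x=\gamma$ is \eqref{old}. If $h=0$, then $L_{x,\gamma}=L_x$, and so $\beta(\gamma_X(v))$ has risk at most $V(\gamma)$ for all $\gamma$ and all $v\in C_\gamma$. The difficulty lies in the case $h>0$. There, a strong perturbation can look weak in the covariates, while its invisible part is correlated with its visible part.

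\subsection{A tuning-free predictor and the sharp constant}

Let $c^*=1.1588\ldots$ be the largest root of $c^3+5c^2-8c+1$, and let $\alpha=c^*-1$. For $x\ge0$ define $b^*(x)\in\R^p$ by
\begin{equation}\label{filter}
b^*(x)_l=\beta(\infty)_l-q(xe_l)\,w_l,\qquad q(z)=\frac{(1-\sqrt{\alpha z})_+}{1+z}.
\end{equation}
Compared with \eqref{path}, the numerator of $q$ adds protection against the strength which cannot be seen.

For lower bounds we allow much more general procedures. A \emph{rule} assigns to each law $\mu$ on $\R^p$ a measurable function $f_\mu$. The price for not knowing $\gamma$ in a given model is
\[
\sP_\infty=\inf_{\text{rules}}\ \sup_{\gamma\ge0}\ \sup_{v\in C_\gamma}\frac{\EE[(Y^v-f_{\mathcal L(X^v)}(X^v))^2]}{V(\gamma)} .
\]

\begin{theo}\label{th.const}
In every anchor regression model, for all $\gamma\ge0$ and all $v\in C_\gamma$,
\[
\EE\big[(Y^v-b^*(\gamma_X(v))^TX^v)^2\big]\le c^*\,V(\gamma).
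\]
The constant is optimal: the supremum of $\sP_\infty$ over models with Gaussian noise, $p=1$ and $r=2$ equals $c^*$.
\end{theo}

Thus the second moments of the test covariates replace $\gamma$ at a cost of less than $16\%$, whatever the dimensions and the noise distribution. Knowing their whole law, or using nonlinear predictors, does not lower this universal constant. For an individual model we have the following.

\begin{prop}\label{prop.exact}
It holds that
\begin{equation}\label{exact}
\sP_\infty\le\sup_{x\ge0}\ \min_{b}\ \sup_{\gamma\ge x}\frac{L_{x,\gamma}(b)}{V(\gamma)},
\end{equation}
with equality for Gaussian noise. The right-hand side equals one if $h=0$ or $w=0$, and it exceeds one otherwise.
\end{prop}

The predictor \eqref{filter} has an obvious sample version. The number $\gamma_X(v)$ is the positive part of the largest eigenvalue of the matrix with entries $(\EE[X^v_kX^v_l]-I_{kl})/\sqrt{e_ke_l}$, where $k,l$ range over the indices with $e_k,e_l>0$. One replaces the expectations by averages over $m$ i.i.d.\ test points. Since $b^*$ is bounded and continuous, and sample second moments converge in $L^1$, the risk converges to the population risk for each fixed $v$. Uniformity in $v$ is the subject of Section~\ref{sec.finite}.

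\paragraph{Proof of Theorem~\ref{th.dual}.}
Take $v\in C_\gamma$ with $\gamma_X(v)\le x$, and write $a=a(b)$. We may assume that $a^T\Gamma a>0$. Put $d=\Gamma a/(a^T\Gamma a)^{1/2}$. The Cauchy--Schwarz inequality gives $dd^T\preceq\Gamma$. Hence $|d|^2\le\gamma$, and the projection of $d$ onto $\cO$ has squared length $y\le x$. Therefore
\[
(a^T\Gamma a)^{1/2}=a^Td\le\sqrt y\,g(b)+\sqrt{\gamma-y}\,h ,
\]
and \eqref{risk} gives the upper bound. For each $y\le x$, the deterministic shift
\[
\delta=\sqrt y\,(a-a_0)/g(b)+\sqrt{\gamma-y}\,a_0/h
\]
is admissible and attains the corresponding value. A term with zero denominator is omitted. \hfill$\Box$

\paragraph{Proof of Proposition~\ref{prop.exact}.}
The minimum in \eqref{exact} is attained, since the function of $b$ is lower semicontinuous and coercive. Using a minimizer for $x=\gamma_X(v)$ proves the inequality, by Theorem~\ref{th.dual}.

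The term $\gamma=x$ shows that the right-hand side is at least one. If $h=0$ or $w=0$, then $b=\beta(x)$ gives the value one. For Gaussian noise $\sP_\infty\ge1$, since $V(\gamma)$ is a Bayes risk. This settles these cases, and we assume from now on that $h>0$ and $w\ne0$.

Take $x=1$. If $b\ne\beta(1)$, the ratio at $\gamma=1$ exceeds one. If $b=\beta(1)$ and $\gamma>1$ is close to one, the unconstrained maximizer $y=\gamma g(b)^2/(g(b)^2+h^2)$ is at most one. Then $L_{1,\gamma}(b)=L_\gamma(\beta(1))>V(\gamma)$, because $\beta(\gamma)\neq\beta(1)$. So the right-hand side of \eqref{exact} exceeds one.

It remains to prove the lower bound for Gaussian noise. Fix $x$ and a rule, and let $\mu=\mathcal N(0,I+x\Pi\Pi^T)$. We may assume that $f_\mu\in L^2(\mu)$, as the risk is infinite otherwise. Let $b$ be the coefficient vector of its $L^2(\mu)$-projection onto the linear functions. Choose a unit vector $o\in\cO$ with $a(b)-a_0=g(b)o$, and put $n=a_0/h$. Given $\gamma\ge x$, let $y$ be a maximizer in $L_{x,\gamma}(b)$ and set
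\[
d=\sqrt y\,o+\sqrt{\gamma-y}\,n,\qquad d'=\sqrt{\gamma-y}\,o-\sqrt y\,n,\qquad
\Gamma=dd^T+\theta d'd'^T+x(P_\cO-oo^T).
\]
Here $P_\cO$ is the projection onto $\cO$, and $\theta\in[0,1]$ satisfies $y+\theta(\gamma-y)=x$. Then $dd^T\preceq\Gamma\preceq\gamma I$ and $P_\cO\Gamma P_\cO=xP_\cO$. An independent shift $\delta\sim\mathcal N(0,\Gamma)$ thus belongs to $C_\gamma$ and gives $X^v\sim\mu$. Since $\EE[Y^v|X^v]$ is linear, the risk of $f_\mu$ is at least that of $b$. By \eqref{risk}, the latter is at least $s(b)^2+(a(b)^Td)^2=L_{x,\gamma}(b)$. \hfill$\Box$

\paragraph{Proof of Theorem~\ref{th.const}.}
We write $c=c^*$.

\emph{Step 1: an inequality for $q$.} Let $\xi_0=0.35689\ldots$ be the root of $\xi^3+3\xi^2-4\xi+1$ in $(0,1/2)$. Reduction modulo this cubic shows that $2-2\xi_0-\xi_0^2$ is a root of $c^3+5c^2-8c+1$. It exceeds one and hence equals $c$. The same reduction gives $c\alpha=(1-\xi_0)(1-2\xi_0)$ and $\alpha(1-2\xi_0)=\xi_0^3$. Comparing coefficients, we obtain
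\[
c\alpha(\alpha+\xi^2)-\xi^2(1-\xi)^2=(\xi-\xi_0)^2\big(\xi_0(1-\xi_0)+2(1-\xi_0)\xi-\xi^2\big).
\]
The last factor is concave and is positive at $\xi=0$ and $\xi=1$. So the left-hand side is nonnegative on $[0,1]$. Substituting $\xi=\sqrt{\alpha z}$ yields
\begin{equation}\label{key}
q(z)^2z(1+z)\le c\alpha\quad(z\ge0),\qquad\text{with equality at }z_0=\xi_0^2/\alpha .
\end{equation}
We also use the identity
\begin{equation}\label{square}
(1-u)^2+zu^2=\frac{z}{1+z}+(1+z)\Big(u-\frac1{1+z}\Big)^2 .
\end{equation}
At $u=q(z)$ this is at most $cz/(1+z)$, with equality if $\alpha z\le1$.

\emph{Step 2: the upper bound.} Let $x=\gamma_X(v)\le\gamma$ and $b=b^*(x)$. If $x=0$, then $b=\beta(0)$ and $L_{0,\gamma}(b)=\sigma^2+\gamma h^2\le V(\gamma)$. Otherwise put $t=x/\gamma\in(0,1]$ and $k=c/(\alpha+t)$. For $y\le x$, the Cauchy--Schwarz inequality gives
\[
\big(\sqrt y\,g(b)+\sqrt{\gamma-y}\,h\big)^2\le\Big(\frac y{kx}+\frac{\gamma-y}{c\gamma}\Big)\big(kx\,g(b)^2+c\gamma h^2\big).
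\]
The first factor on the right increases in $y$, because $kx\le c\gamma$, and it equals one at $y=x$. With $z_l=xe_l$, \eqref{diag} and \eqref{path} therefore give
\begin{align*}
L_{x,\gamma}(b)&\le\sigma^2+\sum_lw_l^2\big((1-q(z_l))^2+kz_lq(z_l)^2\big)+c\gamma h^2,\\
V(\gamma)&=\sigma^2+\sum_lw_l^2\frac{z_l}{z_l+t}+\gamma h^2 .
\end{align*}
By Theorem~\ref{th.dual}, it suffices to show that $(1-q)^2+kzq^2\le cz/(z+t)$ for $q=q(z)$. We have
\[
k-1=\frac{1-t}{\alpha+t},\qquad \frac z{z+t}-\frac z{z+1}=\frac{z(1-t)}{(z+t)(z+1)} .
\]
In view of \eqref{square}, it is thus enough that $q^2(1+z)(z+t)\le c(\alpha+t)$. This follows from \eqref{key} and $q^2(1+z)\le1$.

\emph{Step 3: sharpness.} With standard Gaussian noise $(\eps_1,\eps_2)$, consider
\[
X=\sqrt{z_0}\,A_1+\eps_1,\qquad Y=\sqrt{z_0}\,A_1+\eta A_2+\eta\eps_2 .
\]
Here $\sigma=h=\eta$, $e_1=z_0$, $\beta(0)=0$ and $w=1$. Suppose that $\sP_\infty\le c'$ for all $\eta>0$, where $1<c'<c$. Proposition~\ref{prop.exact} with $x=1$ provides $b=1-u_\eta$ such that $L_{1,\gamma}(b)\le c'V(\gamma)$ for all $\gamma\ge1$. The case $\gamma=1$ shows that $u_\eta$ stays bounded as $\eta\to0$. Let $u$ be a limit point. Taking $\gamma=1$, and then $\gamma=1+\theta^2/\eta^2$ with $y=1$, we obtain in the limit
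\[
(1-u)^2+z_0u^2\le\frac{c'z_0}{1+z_0},\qquad
(1-u)^2+(\sqrt{z_0}\,|u|+\theta)^2\le c'(1+\theta^2)\quad(\theta\ge0).
\]
By \eqref{square}, the first inequality forces $u>q(z_0)$. The second, with $\theta=\sqrt{z_0}\,|u|/(c'-1)$, gives
\[
F(u):=(1-u)^2+\frac c\alpha z_0u^2\le(1-u)^2+\frac{c'}{c'-1}z_0u^2\le c'<c .
\]
The equality cases of \eqref{key} and \eqref{square} show that $F(q(z_0))=c$. Since $F$ is convex and $F(0)=1<c$, we have $F\ge c$ to the right of $q(z_0)$. This is a contradiction. \hfill$\Box$

\section{Finitely many test points}\label{sec.finite}

We now observe an $m\times p$ matrix $\bx$ of test covariates and predict the corresponding responses $\by\in\R^m$. The rows are i.i.d.\ copies of $(X^v,Y^v)$. In this section we follow \citet{roth21} in requiring $\delta$ to be independent of $\eps$, which does not change \eqref{old}. The distribution of $\delta$ is otherwise arbitrary.

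On $\R^m$ we use $\langle y,y'\rangle=m^{-1}\sum_iy_iy_i'$ and the associated norm $\|\cdot\|$. For measurable $f:\R^{m\times p}\to\R^m$ let
\[
R_\gamma(f)=\sup_{v\in C_\gamma}\EE\|\by-f(\bx)\|^2,\qquad
\sP_m=\inf_f\sup_{\gamma\ge0}\frac{R_\gamma(f)}{V(\gamma)} .
\]

\subsection{Aggregation along the anchor regression path}

Suppose that $h=0$, and consider the following moment condition.
\begin{description}
\item[(M$_K$):] $\|u^TU\|_{L^{16}}\le K\|u^TU\|_{L^2}$ for all $u\in\R^{p+1}$.
\end{description}
If $w=0$ we simply use $\beta(0)$. Otherwise put $\Delta^2=V(\infty)/m$. Choose $0=\lambda_0<\dots<\lambda_N=\infty$ such that $|\beta(\lambda_k)-\beta(\lambda_{k-1})|=\Delta$, except that the last step may be shorter. Let $S_k$ be the segment from $\beta(\lambda_{k-1})$ to $\beta(\lambda_k)$, and let $S=\bigcup_kS_k$.

The Mallows-type criterion
\[
J(b)=\|\bx(\beta(\infty)-b)\|^2+2w^Tb
\]
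does not involve the test responses. Among probability measures $\nu$ on $S$, with mean $b_\nu$, let $\hat\nu$ minimize $J(b_\nu)+\int J\,d\nu$. We predict by $\hat f(\bx)=\bx b_{\hat\nu}$. This vector is unique by strict convexity, and continuous in $\bx$ by compactness.

The construction is $Q$-aggregation \citep{dai12,bellec18}. That ordered families can be aggregated without a logarithmic loss is an idea of \citet{bellec20}, see also \citet{kneip94}. Their theorems do not apply directly here, because the design is itself the noisy observation and the shifts are arbitrary.

\begin{theo}\label{th.agg}
Assume $h=0$ and (M$_K$). There is a constant $C_K$, depending only on $K$, such that for all $m\ge1$,
\[
R_\gamma(\hat f)\le V(\gamma)+C_K\frac{V(\infty)}m\qquad\text{for every }\gamma\ge0 .
\]
\end{theo}

The leading constant is one, and the remainder does not depend on $p$, $r$ or $\gamma$.

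\subsection{The optimal price}

\begin{theo}\label{th.price}
Consider models with Gaussian noise and $h=0$. There is an absolute constant $C$ such that the following holds for all $m\ge1$.
\begin{enumerate}
\item[(i)] In every such model, with $\tau^2=2(\log\kappa)/m$,
\[
\big|\sqrt{\sP_m}-\tau\big|\le C\sqrt{1+\tau}.
\]
The upper bound on $\sP_m$ also holds when $h>0$.
\item[(ii)] Let $\sP(m,\kappa)$ be the supremum of $\sP_m$ over such models with a given $\kappa\ge2$. Then
\[
C^{-1}\psi\le\sP(m,\kappa)-1\le C\psi,\qquad\psi=\min\Big(1,\frac\kappa m\Big)+\frac{\log\kappa}m .
\]
\end{enumerate}
\end{theo}

There are thus three regimes. The price tends to one, uniformly over models, exactly when $m/\kappa\to\infty$. It is bounded as soon as $m$ is at least of order $\log\kappa$. For much smaller $m$ it equals $(2+o(1))(\log\kappa)/m$ in every model. In particular, the remainder in Theorem~\ref{th.agg} has the optimal order for $2\le\kappa\le m$. The scale $(\log\kappa)/m$ is familiar from block thresholding \citep{cai99}.

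\subsection{The role of the assumptions}

None of the three assumptions behind Theorem~\ref{th.agg} can simply be dropped.

\begin{prop}\label{prop.nec}
\begin{enumerate}
\item[(a)] For Gaussian noise, $\sP_m\ge\sP_\infty$ for all $m$. Hence $\inf_m\sP_m>1$ if $h>0$ and $w\ne0$.
\item[(b)] For every $m$ and $\kappa>1$, the supremum of $\sP_m$ over models with $h=0$, this value of $\kappa$ and finite noise variances equals $\kappa$.
\item[(c)] If $\delta$ is only required to be uncorrelated with $\eps$, there is a Gaussian model with $h=0$ and $\inf_m\sP_m>1$.
\end{enumerate}
\end{prop}

\paragraph{Proof of Theorem~\ref{th.agg}.}
Constants $C$ may depend on $K$. Every coordinate of $\beta(\gamma)$ is monotone in $\gamma$, and hence every coordinate is monotone along $S$. Squared distances along $S$ are therefore superadditive. This gives $N\le m$ and
\begin{equation}\label{sep}
(|k-j|-1)\Delta^2\le|b-b'|^2\le|w|^2\le V(\infty)\qquad(b\in S_k,\ b'\in S_j).
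\end{equation}

\emph{Step 1: approximation.} Fix $\gamma$. We claim that some $b^\circ\in S$ has $L_\gamma(b^\circ)\le V(\gamma)+\Delta^2$. For $\gamma=0$ take $\beta(0)$. Otherwise let $\lambda<\gamma\le\lambda'$ be consecutive grid points, and put
\[
\theta=\frac{1-\lambda/\gamma}{1-\lambda/\lambda'}\in[0,1],\qquad b^\circ=\beta(\lambda)+\theta\,(\beta(\lambda')-\beta(\lambda)).
\]
Substitution in \eqref{path} gives
\[
b^\circ_l-\beta(\gamma)_l=\frac{\theta\,(1-\gamma/\lambda')}{1+\gamma e_l}\,(\beta(\lambda')_l-\beta(\lambda)_l).
\]
Since $L_\gamma(b)-V(\gamma)=\sum_l(1+\gamma e_l)(b_l-\beta(\gamma)_l)^2$, the claim follows. Let $j$ be such that $b^\circ\in S_j$.

\emph{Step 2: a basic inequality.} Write $\hat b=b_{\hat\nu}$. The derivative of the objective at $\hat\nu$, in the direction of the point mass at $b^\circ$, is nonnegative. As $J$ is quadratic, this says that
\[
2\big(J(b^\circ)-J(\hat b)\big)\ge\|\bx(b^\circ-\hat b)\|^2+\int\|\bx(b-\hat b)\|^2d\hat\nu(b)=\int\|\bx(b-b^\circ)\|^2d\hat\nu(b).
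\]
Let $\br=\by-\bx\beta(\infty)$. Because $h=0$, its entries are $R_i=U_{Y,i}-\beta(\infty)^TU_{X,i}$ under every shift. They satisfy $\EE[R_i^2]=V(\infty)$ and $\EE[R_iU_{X,i}]=-w$. Put $Z(u)=\langle\br,\bx u\rangle+w^Tu$. Expanding the squares,
\begin{align*}
\|\by-\bx\hat b\|^2-\|\by-\bx b^\circ\|^2&=J(\hat b)-J(b^\circ)-2Z(\hat b-b^\circ)\\
&\le T:=\sup_{u\in S-b^\circ}\big\{-2Z(u)-\tfrac12\|\bx u\|^2\big\}.
\end{align*}
By \eqref{old} and Step 1, it remains to show that $\EE T\le C\Delta^2$.

\emph{Step 3: the stochastic term.} Condition on the shifts $\delta_1,\dots,\delta_m$. Then $Z(u)$ is centered, and
\[
D(u)^2:=\EE\|\bx u\|^2=|u|^2+m^{-1}\sum_i(u^T\Pi\delta_i)^2 .
\]
For independent centered variables, the Marcinkiewicz--Zygmund inequality gives $\|\sum_iW_i\|_{L^8}^2\le C\sum_i\|W_i\|_{L^8}^2$. Together with (M$_K$) and H\"older's inequality, this yields
\[
\|Z(u)\|_{L^8}\le C\Delta D(u),\qquad\big\|\,\|\bx u\|^2-D(u)^2\big\|_{L^8}\le Cm^{-1/2}D(u)^2 .
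\]
Let $\zeta_k$ and $\chi_k$ be the suprema of $|Z(u)|/D(u)$ and $|\,\|\bx u\|^2/D(u)^2-1|$ over the nonzero vectors in the span of $S_k-b^\circ$. This span has dimension at most two. Expanding in a $D$-orthonormal basis, and polarizing for $\chi_k$, we get
\[
\|\zeta_k\|_{L^8}\le C\Delta,\qquad\|\chi_k\|_{L^8}\le Cm^{-1/2}.
\]
The event $G=\{\max_k\chi_k\le1/2\}$ thus has $\PP[G^c]\le CNm^{-4}\le Cm^{-3}$. We always have $T\le2\|\br\|^2+2V(\infty)$, by \eqref{sep}. The Cauchy--Schwarz inequality then gives $\EE[T1_{G^c}]\le CV(\infty)m^{-3/2}\le C\Delta^2$.

On $G$, and for $u\in S_k-b^\circ$, the expression defining $T$ is at most $2\zeta_kD(u)-D(u)^2/4$. This is at most $4\zeta_k^2$, and it is positive only if $D(u)<8\zeta_k$. By \eqref{sep} and the bound on the eighth moment,
\[
\EE[T1_G]\le\sum_k4\,\EE\big[\zeta_k^2\,1\{64\zeta_k^2\ge(|k-j|-1)\Delta^2\}\big]\le C\Delta^2\sum_k(1+|k-j|)^{-3}\le C\Delta^2 .
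\]
None of the bounds depends on the shifts, and so we may integrate over them. \hfill$\Box$

\paragraph{Proof of Theorem~\ref{th.price}.}
\emph{Upper bound in (i).} We use a version of Lepski's method, in the spirit of \citet{gold97}, and allow $h\ge0$. Let $\eta=(1+\tau)^{-1/2}$ and $\rho=1+\eta$. For $i=0,1,\dots$, take a minimizer of $|a(b)|$ subject to $s(b)\le\rho^i\sigma$. Keep the first one. Keep a later one only if its value of $|a|$ is less than $1/\rho$ times that of the last one kept. Call the kept vectors $b_0,\dots,b_N$, let $s_0,\dots,s_N$ be the corresponding bounds $\rho^i\sigma$, and put $g_j=|a(b_j)|$. Since $\beta(\infty)$ minimizes $|a|$,
\[
s_{j+1}\ge\rho s_j,\qquad g_{j+1}\le g_j/\rho,\qquad s_N\le\rho\sigma\sqrt\kappa .
\]
Given $\gamma$, let $i$ be minimal with $\rho^i\sigma\ge s(\beta(\gamma))$, and let $b_k$ be the last vector kept up to stage $i$. Then $s_k^2+\gamma g_k^2\le\rho^2V(\gamma)$.

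Start from $f_0=\bx b_0$. Let $f_j$ be the projection of $f_{j-1}$ onto the ball $B_j$ with center $\bx b_j$ and radius $(1+\tau)s_j$, and predict by $f_N$. Projections are nonexpansive, so $\|\by-f_j\|\le\|\by-f_{j-1}\|+\mathrm{dist}(\by,B_j)$. As $f_k\in B_k$,
\[
\|\by-f_N\|\le\|\by-\bx b_k\|+(1+\tau)s_k+\sum_{j>k}\mathrm{dist}(\by,B_j).
\]
The residual $\by-\bx b_j$ is the sum of a shift term, with $L^2$-norm at most $\sqrt\gamma g_j$, and a Gaussian vector $W_j$. Gaussian concentration gives $\PP[\|W_j\|>(1+t)s_j]\le e^{-mt^2/2}$ for $t\ge0$. Integrating,
\[
\EE(\|W_j\|-(1+\tau)s_j)_+^2\le2s_j^2e^{-m\tau^2/2}=2s_j^2/\kappa .
\]
Minkowski's inequality and summation of the two geometric series now yield
\[
R_\gamma(f_N)^{1/2}\le\rho\,(2+\tau+1/\eta)\sqrt{V(\gamma)}+6\sigma/\eta\le\big(\tau+13\sqrt{1+\tau}\big)\sqrt{V(\gamma)} .
\]

\emph{Lower bound in (i).} This is a constrained risk argument, cf.\ \citet{brown96}. We may assume that $\tau$ exceeds a large absolute constant. Suppose that $R_\gamma(f)\le PV(\gamma)$ for all $\gamma$, with $P\le\tau^2$. Put $f^\circ=f-\bx\beta(0)$ and $t=\tau-\sqrt\tau$.

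Let $\PP_0$ correspond to $\delta=0$, and $\PP_1$ to a deterministic shift with $\Pi\delta=tw/|w|$. Such a shift exists because $w$ is in the range of $\Pi$. The variable $U_Y-\beta(0)^TU_X$ is independent of $U_X$, and $a(\beta(0))=\Pi^Tw$. Hence
\[
\EE_0\|f^\circ\|^2\le P\sigma^2,\qquad\EE_1\big\|\,t|w|\mathbf 1-f^\circ\big\|^2\le P\kappa\sigma^2 .
\]
The event $E=\{\|f^\circ\|>\sqrt\tau\,|w|\}$ satisfies $\PP_0[E]\le\tau/(\kappa-1)\le2\tau e^{-m\tau^2/2}$. Under $\PP_1$, the log-likelihood ratio of $\bx$ is $\mathcal N(mt^2/2,mt^2)$. Splitting according to whether it exceeds $mt\tau/2$,
\[
\PP_1[E]\le e^{-m\tau/8}+2\tau e^{-m\tau^{3/2}/2}.
\]
Therefore $P\ge(1-1/\kappa)(1-\PP_1[E])(\tau-2\sqrt\tau)^2\ge(\tau-3\sqrt\tau)^2$.

\emph{Part (ii).} The upper bound follows from Theorem~\ref{th.agg} if $\kappa\le m$, and from (i) otherwise. If $(\log\kappa)/m$ is large, the lower bound follows from (i). If not, then $\psi\le C\min(1,\kappa/m)$, and we use the model
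\[
X_1=A_1+\eps_1,\qquad X_2=dA_2+\eps_2,\qquad Y=A_1+A_2+\sqrt2\,\eps_3 ,
\]
with standard Gaussian noise and $d^{-2}=2\kappa-3\ge\max(1,\kappa/2)$. It has $h=0$ and the required $\kappa$.

Let $\eta^2=\min(1,1/(48md^2))$, $\gamma_0=1$ and $\gamma_1=1+\eta$. The vector
\[
a=a(\beta(\gamma_1))=\big(1/(1+\gamma_1),\ 1/(1+\gamma_1d^2)\big)^T
\]
is orthogonal to $n=(1,-\varrho)^T$, where $\varrho=a_1/a_2\le1$. Put $\Gamma_0=I$ and $\Gamma_1=\gamma_1I-\eta nn^T$, and let $\PP_j$ correspond to $\delta\sim\mathcal N(0,\Gamma_j)$. We have $0\preceq\Gamma_j\preceq\gamma_jI$ and $\Gamma_ja(\beta(\gamma_j))=\gamma_ja(\beta(\gamma_j))$. So $\beta(\gamma_j)$ minimizes \eqref{risk} under $\PP_j$, with value $V(\gamma_j)\le5$. By joint Gaussianity it gives the conditional mean. If $R_\gamma(f)\le PV(\gamma)$ for all $\gamma$, it follows that
\begin{equation}\label{two}
\EE_j\|f-\bx\beta(\gamma_j)\|^2\le5(P-1),\qquad j=0,1 .
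\end{equation}

The two covariance matrices of $X^v$ are both $\succeq I$, and they differ by
\[
\eta\begin{pmatrix}0&d\varrho\\ d\varrho&d^2(1-\varrho^2)\end{pmatrix}.
\]
For centered Gaussian laws with covariances $\succeq I$, the Kullback--Leibler divergence is at most half the squared Frobenius norm of the difference. For the laws of $\bx$ it is thus at most $3m\eta^2d^2/2\le1/32$. By Pinsker's inequality their total variation distance is at most $1/8$.

The vector $u=\beta(\gamma_1)-\beta(\gamma_0)$ has $u_1\ge\eta/6$. The Paley--Zygmund inequality gives $\PP_0[\|\bx u\|^2\ge|u|^2/4]\ge3/16$. Adding the two inequalities in \eqref{two},
\[
10(P-1)\ge\frac12\int\|\bx u\|^2\min(d\PP_0,d\PP_1)\ge\frac{|u|^2}8\Big(\frac3{16}-\frac18\Big)\ge\frac{\eta^2}{4608},
\]
where the integral is over the laws of $\bx$. Since $\eta^2\ge\min(1,\kappa/(96m))$, the proof is complete. \hfill$\Box$

\paragraph{Proof of Proposition~\ref{prop.nec}.}
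(a) Given $f$, define $f_\mu(x)=m^{-1}\sum_i\EE[f_i(\bx)\mid X_i=x]$, where the other rows of $\bx$ are drawn independently from $\mu$. By Jensen's inequality this rule has no larger risk than $f$. The lower bound in Proposition~\ref{prop.exact} uses only shifts independent of the noise, and so it applies.

For (b) and (c) take $X=A+\eps_1$ and $Y=A+\sigma\eps_2$, where $\eps_1,\eps_2$ are independent with unit variance and $\sigma^2=1/(\kappa-1)$. Then $V(\infty)=1+\sigma^2$. Let $f$ satisfy $R_\gamma(f)\le PV(\gamma)$ for all $\gamma$.

(b) The predictor $\beta(\infty)$ has ratio $\kappa$ in every model with $h=0$, so we may assume $P\le\kappa$. Let $\eps_1$ take each of the values $\pm L$ with probability $1/(2L^2)$, and be zero otherwise. Consider the $2m$ inputs $\bx$ with a single nonzero entry $X_i=\pm L$. For these put $t=f_i(\bx)/X_i$, and denote averaging over them by a bar. As $L\to\infty$, the shift $\delta=0$ gives
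\[
\sigma^2+(1-o(1))\,\overline{t^2}\le P\sigma^2 .
\]
Now let $\delta$ take each of the values $\pm L$ with probability $\gamma/(2L^2)$, and be zero otherwise. Restrict to the events that exactly one $\delta_i$ is nonzero and all copies of $\eps_1$ vanish. This gives
\[
(1-o(1))\,\gamma\,\overline{(1-t)^2}\le\kappa(1+\sigma^2).
\]
Letting first $L$ and then $\gamma$ tend to infinity, we obtain $P\ge1+\sigma^{-2}-o(1)=\kappa-o(1)$.

(c) Let the noise be Gaussian. Put $\delta=2(1-\theta)\eps_1/\theta$ on an independent event of probability $\theta$, and $\delta=-2\eps_1$ otherwise. This shift is uncorrelated with the noise and lies in some $C_\gamma$. With probability $(1-\theta)^m$, all test points have $X=-\eps_1$ and $Y=2X+\sigma\eps_2$. Write $\EE_0$ for expectation under $\delta=0$. Letting $\theta\to0$ gives $\sigma^2+\EE_0\|f-2\bx\|^2\le P(1+\sigma^2)$, and we also have $\sigma^2+\EE_0\|f\|^2\le P\sigma^2$. The triangle inequality yields
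\[
2\le\sigma\sqrt{P-1}+\sqrt{1+(P-1)(1+\sigma^2)},
\]
which keeps $P$ away from one, independently of $m$. \hfill$\Box$

\section{Conclusions}

The robustness of anchor regression does not require the perturbation strength to be specified. Given the second moments of the test covariates, nothing is lost when an invariant linear predictor exists. In general the loss is at most the sharp factor $c^*=1.1588\ldots$. With finitely many test points, Theorem~\ref{th.price} gives the optimal order of the loss for all $m$ and $\kappa\ge2$, and its leading constant when it is large.

We have not determined the exact constant for finite $m$ in the regimes where the price stays bounded. In particular, for $h>0$ we do not know whether $\sP_m$ converges to $\sP_\infty$. Estimation error from the training sample is also not covered.

\end{document}
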